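\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{que}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\loss}{\operatorname{loss}}

\title{Connectivity of Graphs Excluding a Topological Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(t)$ be the least integer such that every $c(t)$-connected graph contains a subdivision of $K_t$. Random bipartite graphs show that $c(t)\geq (9/64-o(1))t^2$, and K\"uhn and Osthus proved in 2006 that $c(t)\leq(1/4+o(1))t^2$. We show that
$$c(t)\leq\left(\frac{10}{64}+o(1)\right)t^2.$$
The proof uses a structural result. A graph with minimum degree at least $t^2/8$ and no subdivision of $K_t$ has a highly connected subgraph on $O(t^2)$ vertices in which almost all vertices almost meet the original minimum degree bound.
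\end{abstract}

\section{Introduction}

A \emph{subdivision} of $K_t$ in a graph $G$ consists of $t$ \emph{branch vertices} together with internally disjoint paths joining all pairs of them. Mader~\cite{Mader} proved that for every $t$ there is a least number $d(t)$ such that every graph of average degree greater than $d(t)$ contains a subdivision of $K_t$. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} showed that $d(t)=\Theta(t^2)$, as conjectured by Mader and by Erd\H{o}s and Hajnal. The constant is not known. We have
\begin{equation}\label{e:d}
\left(\frac{9}{64}-o(1)\right)t^2\leq d(t)\leq\left(\frac{10}{23}+o(1)\right)t^2.
\end{equation}
The lower bound was observed by {\L}uczak (see~\cite{KS}) and comes from random bipartite graphs with edge probability $3/4$. The upper bound is due to K\"uhn and Osthus~\cite{KO}. The lower bound is conjectured to be tight, see Montgomery's survey~\cite{Montgomery}.

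We study the connectivity version of this problem. Let $c(t)$ be the least integer such that every $c(t)$-connected graph contains a subdivision of $K_t$, and let $c_{\mathrm{bip}}(t)$ be the corresponding number for bipartite graphs. The connectivity of {\L}uczak's graphs is asymptotically equal to their average degree, so they give the same lower bound for these parameters.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{t:KO}
$\:$
\begin{description}
\item[a)] $c_{\mathrm{bip}}(t)=(9/64+o(1))t^2$,
\item[b)] $(9/64-o(1))t^2\leq c(t)\leq(1/4+o(1))t^2$.
\end{description}
\end{thm}

We know of no later improvement of Theorem~\ref{t:KO} b). Our main result closes six sevenths of the gap in it.

\begin{thm}\label{t:main}
$c(t)\leq (5/32+o(1))t^2$.
\end{thm}

The ratio between the upper and lower bounds on $c(t)$ thus drops from $16/9$ to $10/9$. We do not determine the constant exactly, and we prove no new bound on $d(t)$.

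The outline of the proof follows~\cite{KO}. We pass to a dense subgraph, apply the regularity lemma, choose the branch vertices in a few clusters, and use Menger's theorem to link their neighborhoods. In a bipartite graph two adjacent clusters are enough, because their neighborhoods are disjoint. In general the two neighborhoods may overlap so much that there is no room for all the paths. We then add further clusters greedily, so that many pairs of branch vertices are adjacent and need no path. The number of branch vertices in each new cluster is chosen so that the paths among them just fill the new part of its neighborhood.

The greedy procedure needs every cluster it meets to have almost the full degree. The usual reduction to a dense subgraph keeps the average degree, but may halve the minimum degree. Our second result repairs this. Its role is similar to that of Eppstein's reduction~\cite{Eppstein} of large graphs in a minor-closed class to pieces of bounded size.

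\begin{thm}\label{t:piece}
For every $\xi>0$ there exist $K,\rho>0$ such that the following holds for all sufficiently large $t$. Let $\delta\geq t^2/8$, and let $G$ be a graph with minimum degree at least $\delta$ and no subdivision of $K_t$. Then there is a non-empty set $U\subseteq V(G)$ such that $|U|\leq K\delta$, the graph $G[U]$ is $\rho\delta$-connected, and
$$\sum_{v\in U}\max\{0,\delta-\deg_{G[U]}(v)\}\leq\xi\delta|U|.$$
\end{thm}

We prove Theorem~\ref{t:piece} in Section~\ref{s:piece}. Section~\ref{s:plans} contains the greedy procedure. In Section~\ref{s:main} we combine the two to prove Theorem~\ref{t:main}, and in Section~\ref{s:conclude} we discuss what remains open.

\section{Expanders and the proof of Theorem~\ref{t:piece}}\label{s:piece}

Logarithms are natural. Given $\eps,k>0$, let $r(x)=\eps/\log^2(15x/k)$ for $x\geq k/2$. Following Haslegrave, Kim and Liu~\cite{HKL}, we say that an $n$-vertex graph $G$ with average degree $\bar d$ is an \emph{$(\eps,k)$-robust-expander} if the following holds. For every $X\subseteq V(G)$ with $k/2\leq|X|\leq n/2$ and every $F\subseteq E(G)$ with $|F|\leq\bar d\,r(|X|)|X|$, the set $X$ has at least $r(|X|)|X|$ neighbors outside $X$ in $G-F$.

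The next statement combines Lemmas 3.1 and 3.2 of~\cite{IKKL}.

\begin{lem}[Im, Kim, Kim and Liu~\cite{IKKL}]\label{l:IKKL}
For every $0<\eps<1/100$ there exist $T,b,n_0>0$ such that every $(\eps,\eps d)$-robust-expander on $n\geq n_0$ vertices with average degree at least $d/2$ and minimum degree at least $d/4$ contains a subdivision of a complete graph of order
$$\min\left\{bd,\ \frac{d}{\log^{60}d},\ \frac{\sqrt n}{\log^{11}(Tn/d)}\right\}.$$
\end{lem}

We find an expander by the minimality argument of Koml\'os and Szemer\'edi~\cite{KS}, applied to the total loss of degree in place of the number of edges.

\begin{proof}[Proof of Theorem~\ref{t:piece}]
We may assume that $\xi\leq1/3$. Define
$$\loss(U)=\sum_{v\in U}\max\left\{0,1-\frac{\deg_{G[U]}(v)}{\delta}\right\},\qquad \phi(x)=\frac{\xi}{\log(3+x/\delta)}.$$
Let $U$ be a minimal non-empty set with $\loss(U)\leq\phi(|U|)|U|$. Such a set exists, as $\loss(V(G))=0$. Since $\phi\leq\xi$, the last conclusion of the theorem holds. Let $n=|U|$, and note that $n\geq2$.

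Every vertex of $G[U]$ has degree at least $\delta/3$. Indeed, if $v$ has smaller degree, then
$$\loss(U-v)\leq\loss(U)-2/3+1/3\leq\phi(n-1)(n-1),$$
contrary to the choice of $U$.

Let $c_0=\frac{\xi}{2}\log\frac{39}{38}$. We claim that every partition $(X,S,Y)$ of $U$ with $0<|X|\leq n/2$ satisfies
\begin{equation}\label{e:expand}
|S|+\frac{e(X,Y)}{\delta}\geq\frac{c_0|X|}{\log^2(3+2|X|/\delta)},
\end{equation}
where $e(X,Y)$ is the number of edges between $X$ and $Y$. We may assume that $|S|\leq|X|/3$. Then $m=|X|+|S|$ satisfies $3m/2\leq 2|X|\leq n$. If $m\leq\delta/6$, then $e(X,Y)\geq\delta|X|/6$, and (\ref{e:expand}) holds. Otherwise we use the minimality of $U$ to obtain
$$\phi(m)m+\phi(n)(n-m)<\loss(X\cup S)+\loss(Y\cup S)\leq\phi(n)n+2|S|+\frac{2e(X,Y)}{\delta}.$$
As $m>\delta/6$, we have
$$\phi(m)-\phi(n)\geq\phi(m)-\phi(3m/2)\geq\frac{\xi\log(39/38)}{\log^2(3+2|X|/\delta)},$$
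and the claim follows.

Suppose that $S$ separates $G[U]$, and let $X$ be the vertex set of a smallest component of $G[U]-S$. Then $|X|+|S|\geq\delta/3$, so $|S|\geq\delta/6$ or $|X|\geq\delta/6$. The function $x/\log^2(3+2x)$ is bounded away from zero for $x\geq1/6$. Thus (\ref{e:expand}) shows that $G[U]$ is $\rho\delta$-connected for some $\rho=\rho(\xi)>0$.

It remains to bound $n$. Let $\eps=c_0/100$ and $d=\delta/3$. By (\ref{e:d}) the average degree of $G[U]$ is at most $t^2\leq8\delta$. If $|X|\geq\eps d/2$, then $15|X|/(\eps d)\geq3+2|X|/\delta$. Applying (\ref{e:expand}) with $S$ equal to the neighborhood of $X$ in $G[U]-F$, we see that $G[U]$ is an $(\eps,\eps d)$-robust-expander. For large $t$ the first two terms of the minimum in Lemma~\ref{l:IKKL} exceed $t$. Therefore
$$\frac{\sqrt n}{\log^{11}(Tn/d)}\leq t\leq\sqrt{24d},$$
which bounds $n/\delta$ in terms of $\xi$.
\end{proof}

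\section{Seeds and plans}\label{s:plans}

From now on $\kappa=5/16$ and $N=t^2/2$, so that $\kappa N=5t^2/32$. The \emph{measure} of a finite set $X$, of vertices or of paths, is $\mu(X)=|X|/N$.

A \emph{weighting} of a graph $G$ is a symmetric function $w:V\times V\to[0,1]$, where $V\subseteq V(G)$ and $w(v,v)=0$ for all $v\in V$. In our application $w(u,v)$ will be the density between the clusters containing $u$ and $v$. For $v\in V$ and $X\subseteq V$ let
$$\Gamma(v)=\{u\in V: w(u,v)>0\},\qquad \deg_w(v,X)=\frac1N\sum_{u\in X}w(u,v).$$

A \emph{plan of length $k$} consists of
\begin{itemize}
\item vertices $v_1,\dots,v_k\in V$, not necessarily distinct,
\item positive reals $x_1,\dots,x_k$ with sum $1$,
\item for $1\leq i\leq j\leq k$, a family $\mc P_{ij}$ of paths in $G$, each with its first vertex in $\Gamma(v_i)$ and its last vertex in $\Gamma(v_j)$.
\end{itemize}
All paths of all the families are required to be pairwise vertex disjoint. A path may be \emph{trivial}, that is, consist of one vertex. The \emph{demands} of the plan are
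$$D_{ii}=x_i^2,\qquad D_{ij}=2x_ix_j(1-w(v_i,v_j))\quad\text{for } i<j,$$
and its \emph{shortfall} is $\sum_{i\leq j}\max\{0,D_{ij}-\mu(\mc P_{ij})\}$. We will take about $x_it$ branch vertices from the cluster of $v_i$, and $D_{ij}$ will be the measure of the non-adjacent pairs of the corresponding type.

We say that $(v_1,v_2,A_1,A_2)$ is a \emph{seed} if for some $s\in[\kappa,1]$ the following hold.
\begin{itemize}
\item $w(v_1,v_2)\geq\kappa/s$.
\item For $i=1,2$ we have $A_i\subseteq\Gamma(v_i)$, $\mu(A_i)\geq s$ and $\deg_w(v_i,A_i)\geq\kappa$.
\item For every $v\in A_1\cup A_2$ we have $\mu(\Gamma(v))\geq s$ and $\deg_w(v,V)\geq\kappa$.
\end{itemize}

The goal of this section is the following lemma.

\begin{lem}\label{l:plan}
Let $0<\zeta\leq1/10$ and let $N$ be sufficiently large. If a weighting of a $\kappa N$-connected graph $G$ has a seed, then it has a plan of length at most $1/\zeta$ and shortfall at most $2\zeta$.
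\end{lem}

We ignore rounding when we choose sets of prescribed measure. This affects a number of paths bounded in terms of $\zeta$, and so changes the shortfall by $o(1)$. The connectivity is used through the next observation, which is Menger's theorem applied to $G-(A\cap B)$.

\begin{obs}\label{o:menger}
Let $G$ be $\kappa N$-connected, let $\sigma\leq\kappa$, and let $A,B\subseteq V(G)$ have measure at least $\sigma$. Then there is a family of measure $\sigma$ of disjoint paths, each meeting $A$ exactly in its first vertex and $B$ exactly in its last vertex, in which the trivial paths have measure $\min\{\sigma,\mu(A\cap B)\}$.
\end{obs}

We also use a special case of Hall's theorem.

\begin{obs}\label{o:hall}
If $\mu(A),\mu(B)\geq x$ and $\mu(A\cup B)\geq2x$, then $A$ and $B$ have disjoint subsets of measure $x$.
\end{obs}

The calculations are collected in the next lemma. The number $\gamma$ will be the fraction of the branch vertices placed in the two clusters of the seed.

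\begin{lem}\label{l:calc}
Let $3/8\leq p\leq1$, let $s=\kappa/p$ and let $s\leq z<1-p/2$. Define
$$M=z-s,\quad a=1-\frac\kappa z,\quad g=1-\frac p2-a,\quad \Lambda=\frac{\max\{0,29/64-z\}^2}{4z},\quad b=z-a-\Lambda.$$
Then $0<b<g$, and the numbers $\gamma=\sqrt{b/g}$ and $\beta=1-\gamma$ satisfy
\begin{description}
\item[a)] $\beta\leq3/8$,
\item[b)] $4M\leq\gamma^2$,
\item[c)] $2\gamma\beta a+\beta^2\leq s-M$,
\item[d)] $2\gamma ay+\beta^2-y^2\leq\kappa-M$ for all $0\leq y\leq\beta$.
\end{description}
\end{lem}

\begin{proof}
Note that $\kappa\leq z<13/16$. We have $z-a=2\sqrt\kappa-1+(\sqrt\kappa-z)^2/z$, and the last term is at least $\Lambda$. Thus $b\geq2\sqrt\kappa-1>0.118$. Let $\Delta=g-b=1-p/2-z+\Lambda>0$. Then
\begin{equation}\label{e:Delta}
\Delta=b(\gamma^{-2}-1),\qquad M+\Delta=1-p/2-s+\Lambda.
\end{equation}

a) We have $zb=(z-1/2)^2+1/16-z\Lambda\geq1/16$ and $zg=\kappa-pz/2\leq\kappa/2$. Hence $\gamma^2\geq2/5>(5/8)^2$.

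b) By the AM-GM inequality,
$$4gM=4\left(\frac{3\kappa}{2}-\frac{\kappa^2}{pz}-\frac{pz}{2}\right)\leq(6-4\sqrt2)\kappa<0.108<b.$$

c) Let $q=1-p$. As $s\geq\kappa(1+q+q^2)$ and $\Lambda<0.016$, it follows from (\ref{e:Delta}) that
$$s-M-\Delta\geq0.109+\frac q8+\frac{5q^2}{8}\geq0.1+\frac q4.$$
On the other hand $a=(1+q)/2-b/\gamma^2$. Using $6\beta^3\geq3\beta^2-3\beta/8$, we get
\begin{align*}
2\gamma\beta a+\beta^2-\Delta&=\beta+q\gamma\beta-b\left(2\beta/\gamma+\gamma^{-2}-1\right)\\
&\leq q/4+\beta-0.118(4\beta+5\beta^2+6\beta^3)\\
&\leq q/4+0.573\beta-0.944\beta^2\leq q/4+0.09.
\end{align*}

d) The left side is at most $2\gamma\beta a$ if $\beta\leq\gamma a$, and at most $\beta^2+\gamma^2a^2\leq2\beta^2$ otherwise. We show that both $2\beta^2$ and $2\gamma\beta a$ are at most $\kappa-M$.

Let $s_0=\sqrt{\kappa/2}$. Then $1-p/2-s=1-2s_0-(s-s_0)^2/s$. Since $z\geq s$ and $(x+x')^2\leq\frac43x^2+4x'^2$ for all reals $x,x'$, we have
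$$\Lambda\leq\frac{(29/64-s)^2}{4s}\leq\frac{(29/64-s_0)^2}{3\kappa}+\frac{(s-s_0)^2}{s}.$$
Thus (\ref{e:Delta}) gives $M+\Delta\leq0.2095+0.0036$, and so
\begin{equation}\label{e:room}
\kappa-M-\Delta\geq0.099.
\end{equation}

The inequality $\gamma^{-2}-1\geq11\beta^2$ is equivalent to $11\beta^3-22\beta^2+12\beta-2\leq0$. It holds by a), as this cubic is increasing on $[0,3/8]$ and negative at $3/8$. Therefore $2\beta^2-\Delta\leq0.702\beta^2<0.099$, and $2\beta^2\leq\kappa-M$ by (\ref{e:room}).

Next, $b\geq a/4$. Indeed, if $\Lambda=0$ then $b-a/4=(z-5/8)^2/z$, and if $\Lambda>0$ then $a<9/29$. Using $1/(4\gamma^2)\geq5/6-25\gamma^2/36$, we get
$$2\gamma\beta a-\Delta\leq a\left(2\gamma-2\gamma^2-\frac1{4\gamma^2}+\frac14\right)\leq a\left(2\gamma-\frac{47}{36}\gamma^2-\frac7{12}\right)\leq0.183a.$$
If $z\leq2/3$, then $0.183a\leq0.183\cdot17/32<0.099$, and we are done by (\ref{e:room}). If $z>2/3$, then $\Lambda=0$, $p<2/3$ and $a<8/13$. As $p/2+\kappa/p$ is decreasing for $p\leq 2/3$, it follows from (\ref{e:Delta}) that
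$$\kappa-M-\Delta\geq\kappa-1+\frac13+\frac{15}{32}>0.114>0.183a.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:plan}]
Let $(v_1,v_2,A_1,A_2)$ be a seed, with $s$ as in the definition. Let $p=\kappa/s\in[\kappa,1]$, $Z=A_1\cup A_2$ and $z=\mu(Z)$. We call a vertex \emph{free} if it lies on none of the paths chosen so far.

Suppose first that $p<3/8$. Let $x_1=2/3$, $x_2=1/3$ and $\sigma=4(1-p)/9\leq\kappa$. Observation~\ref{o:menger} applied to $A_1$ and $A_2$ gives $\mc P_{12}$ of measure $\sigma\geq D_{12}$. The free part of each $A_i$ has measure at least
$$s-\sigma=\frac{\kappa}{p}+\frac{4p}{9}-\frac49\geq\frac59=D_{11}+D_{22},$$
so the other two demands can be met by trivial paths.

Suppose next that $p\geq3/8$ and $z\geq1-p/2$. Let $x_1=x_2=1/2$ and $\sigma=(1-p)/2\leq\kappa$, and choose $\mc P_{12}$ in the same way. The free part of each $A_i$ has measure at least $s-\sigma\geq\sqrt{2\kappa}-1/2>1/4$. Either these two parts are disjoint, or all paths of $\mc P_{12}$ are trivial and the union of the two parts has measure $z-\sigma\geq1/2$. Observation~\ref{o:hall} now provides $\mc P_{11}$ and $\mc P_{22}$.

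Thus we assume that $p\geq3/8$ and $z<1-p/2$, and we use the notation of Lemma~\ref{l:calc}.

\medskip\noindent\emph{Choosing the vertices.}
Let $x_1=x_2=\gamma/2$. Suppose that $j\geq3$, that $v_i,x_i,A_i$ are defined for all $i<j$, and that $m_j=x_1+\dots+x_{j-1}<1$. Choose $v_j\in Z$ maximizing $\sum_{i<j}x_iw(v_i,v_j)$, and let
$$A_j=\Gamma(v_j),\qquad Q_j=A_j\setminus\bigcup_{i<j}A_i,\qquad x_j=\min\left\{\sqrt{\mu(Q_j)+\zeta^2},\ 1-m_j\right\}.$$
We stop at the index $k$ for which $x_1+\dots+x_k=1$. Then $3\leq k\leq3+\beta/\zeta\leq1/\zeta$. Let
$$y=x_k,\qquad Z^+=A_1\cup\dots\cup A_{k-1},\qquad H=\mu(Z^+\setminus Z)=\sum_{3\leq j<k}\mu(Q_j).$$
We have $H\leq\sum_{3\leq j<k}x_j^2\leq(\beta-y)^2\leq\kappa$. In particular $a+H/z\leq1$. Also,
\begin{equation}\label{e:miss}
\mu(Z^+\setminus A_i)\leq M+H\qquad\text{for all } i<k.
\end{equation}

\medskip\noindent\emph{Bounding the demands.}
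We have $\deg_w(v_i,Z)\geq\kappa$ for $i=1,2$, and $\deg_w(v_i,Z)\geq\kappa-H$ for $3\leq i<k$. Comparing $v_j$ with an average vertex of $Z$, we obtain
$$E_j:=\sum_{i<j}D_{ij}\leq2x_j\left(\gamma a+(m_j-\gamma)\left(a+\frac Hz\right)\right)\qquad\text{for }3\leq j\leq k.$$
Let $E=E_3+\dots+E_k$. As $\sum_{j\geq3}2x_j(m_j-\gamma)=\beta^2-\sum_{j\geq3}x_j^2$, it follows that
\begin{equation}\label{e:E}
E\leq2\gamma\beta a+(\beta^2-H-y^2)\left(a+\frac Hz\right).
\end{equation}
By Lemma~\ref{l:calc} c) and d), respectively,
\begin{align}
E+H+y^2&\leq2\gamma\beta a+\beta^2\leq s-M,\label{e:all}\\
E_k+H&\leq2\gamma ay+2y(\beta-y)+(\beta-y)^2\leq\kappa-M.\label{e:last}
\end{align}
By Lemma~\ref{l:calc} a) we have $\beta^2-az\leq29/64-z$. So (\ref{e:E}) also gives
$$E\leq(1-\gamma^2)a+\frac{H(\beta^2-az-H)}{z}\leq(1-\gamma^2)a+\Lambda.$$
Since $D_{12}\leq\gamma^2(1-p)/2$ and $\gamma^2g=b$, we conclude that
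\begin{equation}\label{e:total}
E+D_{12}\leq a+\gamma^2g+\Lambda-\gamma^2/2=z-\gamma^2/2.
\end{equation}

\medskip\noindent\emph{Choosing the paths.}
We proceed in four steps. Only the first uses non-trivial paths.

1. Let $\sigma=E_k+M+H$. By (\ref{e:last}) we have $\sigma\leq\kappa$, so Observation~\ref{o:menger} gives a family of measure $\sigma$ of paths from $A_k$ to $Z^+$. By (\ref{e:miss}), for each $i<k$ the paths which end in $A_i$ have measure at least $E_k$. We can therefore greedily select disjoint subfamilies $\mc P_{ik}$ of measure $D_{ik}$ for all $i<k$, reversing the direction of the paths. We discard the remaining paths.

The selected paths use measure at most $\max\{0,\sigma-\mu(A_k\cap Z^+)\}$ in $Q_k=A_k\setminus Z^+$. So the free part of $Q_k$ has measure at least $\min\{\mu(Q_k),s-\sigma\}$. This is at least $y^2-\zeta^2$, by the choice of $x_k$ and (\ref{e:all}). Let $\mc P_{kk}$ consist of the free vertices of $Q_k$. This step uses measure $E_k$ in $Z^+$.

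2. Consider the pairs $i<j$ with $3\leq j<k$. By (\ref{e:miss}) and (\ref{e:all}) we have $\mu(A_i\cap A_j)\geq s-M-H\geq E$. Thus we can greedily meet each demand $D_{ij}$ by free vertices of $A_i\cap A_j$. The measure used in $Z^+$ is now $E$.

3. For each $3\leq j<k$ we choose $\mc P_{jj}$ to be a set of vertices of $A_j$ of measure $\mu(Q_j)=D_{jj}-\zeta^2$. First, for every such $j$, we put all free vertices of $Q_j$ in $\mc P_{jj}$. Then we complete each $\mc P_{jj}$ by arbitrary free vertices of $A_j$. This is possible, because the measure used in $Z^+$ only rises to $E+H$, which is at most $s$ by (\ref{e:all}). Now all of $Z^+\setminus Z$ is used, so the measure used in $Z$ is $E$.

4. By Lemma~\ref{l:calc} b) and (\ref{e:total}),
$$\mu(A_1\cap A_2)\geq z-2M\geq z-\gamma^2/2\geq E+D_{12}.$$
So we can meet $D_{12}$ by free vertices of $A_1\cap A_2$. After this the free part of $Z$ has measure at least $\gamma^2/2$. The free part of each of $A_1$ and $A_2$ has measure at least $\gamma^2/2-M\geq\gamma^2/4$. By Observation~\ref{o:hall} we can meet the demands $D_{11}=D_{22}=\gamma^2/4$.

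The resulting plan has shortfall at most $k\zeta^2+o(1)\leq2\zeta$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\eps|A|$ and $|B'|\geq\eps|B|$ the edge densities of $(A',B')$ and $(A,B)$ differ by at most $\eps$. We use the degree form of Szemer\'edi's regularity lemma, see~\cite{KSim}.

\begin{lem}\label{l:reg}
For every $\eps>0$ there is $m$ such that for every $\theta\in[0,1]$ every graph on $n$ vertices has a spanning subgraph $G'$ and a vertex partition with the following properties. The partition consists of a set of size at most $\eps n$ and at most $m$ \emph{clusters} of equal size. Every vertex loses at most $(\theta+\eps)n$ neighbors in passing to $G'$. In $G'$ every cluster is independent, and every pair of clusters is $\eps$-regular with density either $0$ or greater than $\theta$.
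\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $0<\eta<1/100$, let $t$ be sufficiently large and let $\delta=(\kappa+6\eta)N$. Suppose for a contradiction that $G$ is $\delta$-connected and has no subdivision of $K_t$. Let
$$J=2\lceil1/\eta\rceil,\qquad \xi=\frac{\eta}{3}\left(1+\frac1\eta\right)^{-J},$$
and let $U$ be given by Theorem~\ref{t:piece}. Then $N/4\leq|U|\leq KN$ and $G[U]$ is $\rho N$-connected, for some $K\geq1$ and $0<\rho\leq 1$ depending only on $\eta$.

\medskip\noindent\emph{A reservoir.}
Any two vertices of $U$ are joined in $G[U]$ by $\rho N$ internally disjoint paths. At least half of these have at most $L=\lceil2K/\rho\rceil$ internal vertices. Put each vertex of $U$ in a set $R$ independently with probability $\nu=\eta/(2K)$. By Chernoff's bound we can fix $R$ so that $|R|\leq\eta N$, and so that for every pair of vertices at least $\nu^L\rho N/4$ of the short paths have their interior in $R$.

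Let $\zeta=\nu^L\rho/(40L)$. Any set of at most $8\zeta N$ pairs of vertices of $U\setminus R$ can now be greedily joined by internally disjoint paths with interiors in $R$. So it suffices to find at least $t$ branch vertices in $U\setminus R$, and to join all but $8\zeta N$ pairs of them by internally disjoint paths in $G-R$ whose interiors avoid the branch vertices.

\medskip\noindent\emph{A weighting.}
Let $\theta=\eta/(2K)$ and $\eps=\theta^3\zeta^5/(72K)$. Apply Lemma~\ref{l:reg} to $G[U\setminus R]$, and let $V$ be the union of the clusters. Then $|V|\geq|U|/2$. For $u,v\in V$ let $w(u,v)$ be the density in $G'$ between their clusters, or $0$ if they lie in the same cluster. This is a weighting of the $\kappa N$-connected graph $G-R$.

Each $v\in V$ has at least $\deg_{G[U]}(v)-2\eta N$ neighbors in $G'[V]$, and $N\deg_w(v,V)$ is the average degree in $G'[V]$ of the vertices in the cluster of $v$. Let
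$$T_0=\{v\in V:\deg_w(v,V)<\kappa+3\eta\}.$$
Then $T_0$ is a union of clusters, on each of which the average of $\delta-\deg_{G[U]}(v)$ exceeds $\eta N$. By the choice of $U$ we have $|T_0|\leq\xi|U|/\eta$.

\medskip\noindent\emph{A plan.}
We claim that there is a plan in $G-R$ of length at most $1/\zeta$ and shortfall at most $2\zeta$. If $\mu(\Gamma(v))\geq1$ for some $v$, then there is a plan of length one with no shortfall. So we assume that $\mu(\Gamma(v))<1$ for all $v\in V$. By Lemma~\ref{l:plan} it suffices to find a seed. Define
$$T_{i+1}=T_i\cup\{v\in V:\mu(\Gamma(v)\cap T_i)>\eta\}.$$
Double counting gives $|T_{i+1}|\leq(1+1/\eta)|T_i|$. Hence $|T_J|\leq|U|/3$, and $T_J\neq V$.

For $0\leq i\leq J$ let $s_i$ be the minimum of $\mu(\Gamma(v))$ over $v\in V\setminus T_i$. Then $\kappa+3\eta\leq s_0\leq\dots\leq s_J<1$, so $s_{i+2}\leq s_i+\eta$ for some $i\leq J-2$. Let $s=s_i-\eta$, and choose $v_1\in V\setminus T_{i+2}$ with $\mu(\Gamma(v_1))=s_{i+2}$. As $\deg_w(v_1,V\setminus T_{i+1})\geq\kappa+2\eta$, there is $v_2\in V\setminus T_{i+1}$ with
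$$w(v_1,v_2)\geq\frac{\kappa+2\eta}{s+2\eta}\geq\frac\kappa s.$$
Each of $\Gamma(v_1)$ and $\Gamma(v_2)$ meets $T_i$ in measure at most $\eta$. Thus $(v_1,v_2,\Gamma(v_1)\setminus T_i,\Gamma(v_2)\setminus T_i)$ is a seed, which proves the claim. We fix a plan as in the claim.

\medskip\noindent\emph{The branch vertices.}
Choose disjoint sets $X_1,\dots,X_k$ uniformly at random, where $X_i$ lies in the cluster $C_i$ of $v_i$ and has size $t_i=\lceil x_it+\sqrt t\rceil$. This is possible, since the clusters have size $\Omega(t^2)$. Their union will be the set of branch vertices. Its size is at least $t$ and at most $(1+o(1))t$.

Let $N'(u)$ denote the neighborhood of $u$ in $G'[V]$. For $u\in C_i$ define $f_u\in\mathbb R^V$ by $f_u(v)=\mathbf 1_{N'(u)}(v)-w(v_i,v)$. A cluster $C$ which has density $q$ to $C_i$ contributes
$$\bigl(|N'(u)\cap N'(u')\cap C|-q|N'(u)\cap C|\bigr)-q\bigl(|N'(u')\cap C|-q|C|\bigr)$$
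to $\langle f_u,f_{u'}\rangle$. This is zero if $q=0$, and its absolute value is always at most $|C|$. If $q>\theta$, then by regularity its absolute value is at most $2\eps|C|$ for all but a $6\eps$ fraction of the pairs $(u,u')\in C_i^2$. Hence the average of $|\langle f_u,f_{u'}\rangle|$ over $C_i^2$ is at most $8\eps KN$.

The number $k$ is bounded and every $t_i$ tends to infinity. By Chebyshev's inequality we can therefore fix the sets $X_i$ so that
\begin{itemize}
\item for all $i\leq j$ there are at most $(D_{ij}+o(1))N$ non-adjacent pairs $\{u,u'\}$ with $u\in X_i$ and $u'\in X_j$, and
\item $\sum_{u,u'\in X_i}|\langle f_u,f_{u'}\rangle|\leq9\eps KNt_i^2$ for all $i$.
\end{itemize}
The second property has the following consequence.

\begin{itemize}
\item[$(*)$] If $Y\subseteq\Gamma(v_i)$ and $|Y|\geq\theta\zeta^3N/2$, then all but at most $\zeta t_i$ vertices of $X_i$ have at least $\theta|Y|/2$ neighbors in $Y$.
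\end{itemize}
Indeed, let $X$ be the set of exceptional vertices. Every $u\in X$ satisfies $\sum_{v\in Y}f_u(v)\leq-\theta|Y|/2$. By the Cauchy--Schwarz inequality,
$$\left(\frac{\theta|X||Y|}{2}\right)^2\leq|Y|\,\Bigl\|\sum_{u\in X}f_u\Bigr\|^2\leq9\eps KNt_i^2|Y|,$$
and so $|X|\leq\zeta t_i$ by the choice of $\eps$.

\medskip\noindent\emph{The paths.}
Delete from the plan the $O(t)$ paths which contain a branch vertex. Adjacent branch vertices are joined by the edge between them. A path of $\mc P_{ij}$ can join non-adjacent vertices $u\in X_i$ and $u'\in X_j$ if $u$ is adjacent to its first vertex and $u'$ to its last vertex. For each $i\leq j$ we join as many such pairs as possible, using each path of $\mc P_{ij}$ at most once.

If fewer than $\zeta^3N$ paths of $\mc P_{ij}$ remain unused, then at most
$$\bigl(\max\{0,D_{ij}-\mu(\mc P_{ij})\}+\zeta^3+o(1)\bigr)N$$
pairs of this type are not joined. Suppose that at least $\zeta^3N$ paths remain unused. By $(*)$, all but $\zeta t_i$ vertices $u\in X_i$ are adjacent to the first vertices of at least $\theta\zeta^3N/2$ of them. For each such $u$, by $(*)$ again, all but $\zeta t_j$ vertices of $X_j$ are adjacent to the last vertex of one of these paths. By maximality, at most $2\zeta t_it_j$ pairs of this type are not joined.

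Summing over $i\leq j$, the number of pairs which are not joined is at most
$$(2\zeta+k^2\zeta^3+4\zeta+o(1))N\leq8\zeta N.$$
Joining them through $R$ gives a subdivision of a complete graph on at least $t$ vertices, a contradiction. Thus $c(t)\leq\lceil(5/32+3\eta)t^2\rceil$ for all sufficiently large $t$.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

Theorems~\ref{t:KO} and~\ref{t:main} place $c(t)/t^2$ asymptotically between $9/64$ and $10/64$. The main question remains open.

\begin{que}\label{q:exact}
Is $c(t)=(9/64+o(1))t^2$?
\end{que}

Section~\ref{s:main} works equally well for $\kappa=9/32$, so a proof of Lemma~\ref{l:plan} for this value would give a positive answer. Sharper calculations alone will not provide one. Lemma~\ref{l:calc} b) requires $(6-4\sqrt2)\kappa\leq2\sqrt\kappa-1$, and hence $\kappa>0.305$. This condition ensures that the paths inside the two clusters of the seed can fill whatever part of $Z$ the other paths leave free. To do better, one would have to control where the other paths go.

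\begin{que}\label{q:degree}
Does minimum degree $(5/32+o(1))t^2$ force a subdivision of $K_t$?
\end{que}

Theorem~\ref{t:piece} and the construction of the seed use only the minimum degree. The connectivity of $G$ enters through at most one application of Observation~\ref{o:menger} in each plan.

\end{document}
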